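# Critical behaviour of the φ⁴ model with an antisymmetric tensor order parameter of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $O(n)$-symmetric $\phi^4$ model of a real antisymmetric tensor with $p$ indices is studied by the renormalization group (RG) near four dimensions, for all $n$ and $p$. The number of couplings grows like $p^2/12$. It is proved that for $2\le p\le n-2$ the model has no infrared (IR) attractive fixed point, with the single exception $n=4$, $p=2$. The result survives the reduction of $O(n)$ to any subgroup and, for small $\varepsilon=4-d$, the inclusion of any finite number of loops. Almost every one-loop RG flow leaves the stability region. For a complex tensor with $U(n)$ symmetry and large $n$, the answer depends on the parity of the rank: an attractive point exists for odd $p$ and not for even $p$. For $p=3$ and $n\ge6$ it exists precisely when $n\ge59$.

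## 1. Introduction

Symmetry may allow a continuous phase transition that fluctuations then prevent. In the field theoretic RG this possibility is tested by looking for an IR attractive fixed point among the quartic interactions that the symmetry permits. If there is none, and the running couplings leave the region where the potential is bounded below, the transition is expected to be of first order.

Several general facts are known for $N$ scalar fields in $d=4-\varepsilon$. The isotropic fixed point is unstable against anisotropy for $N>4$ [2]. The one-loop flow is a gradient flow [3], and it has at most one attractive point [4], which leads to a symmetry criterion for its absence [5]. The norm of a fixed point and the anomalous dimensions of quadratic operators obey universal bounds [6, 7]. For a particular order parameter, however, existence is normally decided by computing the β functions and finding their zeros.

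Antonov, Kompaniets and Lebedev [1] did this for a real antisymmetric $n\times n$ matrix, which has two couplings. They found an attractive point for $n=4$ and none for $n>4$. That model has since been studied at three loops [8], at six loops [9, 10] and in wider settings [11, 12]. The absence of a perturbative attractive point for $n>4$ was confirmed. The complex antisymmetric matrix behaves similarly [13].

For more than two indices, the closest work concerns the melonic limit of three-index tensors [14] and models with a separate orthogonal group for each index [15]. We know of no classification for antisymmetric tensors of higher rank. Solving the fixed point equations directly is impractical, because the number of couplings is unbounded.

In this paper that step is avoided. Attraction forces many quadratic operators to have large anomalous dimensions, and the bound of Rychkov and Stergiou [6] limits how many can do so. We construct interactions for which these requirements conflict.

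Sections 2–4 describe the model, its tensor structures and the RG equations. Sections 5 and 6 prove the following two statements, in which "rank" means the number of indices.

**(I) Real tensors.** *Let $2\le p\le n-2$ and $(n,p)\ne(4,2)$. Let $G$ be any subgroup of $O(n)$, and allow all $G$-invariant quartic interactions. Then the stability matrix has a strictly negative eigenvalue at every real one-loop fixed point.*

The case $p=2$, $G=O(n)$ is the negative result of [1].

**(II) Complex tensors with $U(n)$ symmetry.** *For $p=3$ and $n\ge6$, an IR attractive one-loop fixed point exists if and only if $n\ge59$. For any fixed $p\ge3$ and all sufficiently large $n$, it exists if and only if $p$ is odd.*

## 2. The model

The real order parameter takes values in $V=\wedge^p\mathbb R^n$. It has $N=\binom np$ orthonormal components $\phi_A$, and the action is

$$\mathcal S=-\int d\mathbf x\left\{\tfrac12(\partial\phi_A)^2+\tfrac12\tau\phi_A^2+\tfrac1{4!}\lambda_{ABCD}\phi_A\phi_B\phi_C\phi_D\right\}.\tag{2.1}$$

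The coupling $\lambda$ is real, totally symmetric and $G$-invariant. We impose $\phi\to-\phi$ to exclude cubic terms. If $G$ allows further mass terms, they are tuned to zero. The stability region is the set of couplings with a non-negative quartic potential.

Hodge duality identifies the ranks $p$ and $n-p$ up to a sign, which does not affect quartic terms. We therefore assume $n\ge2p$. For $G=O(n)$, the cases $p=0,1$ are the scalar and vector models.

A four-index tensor will be regarded as an operator on $V\otimes V$, so that $(U^2)_{ABCD}=U_{ABEF}U_{EFCD}$. We write $\langle U,U'\rangle$ for the full contraction, $|U|$ for the corresponding norm, and $\operatorname{Sym}$ for the orthogonal projection onto totally symmetric tensors.

## 3. Tensor structures

### 3.1. Channels

Consider two species of fermions with $n$ orbitals each. Then $V\otimes V$ is the sector with $p$ particles of each species. A singly occupied orbital is a doublet of the $SU(2)$ that mixes the species. An empty or doubly occupied orbital is a doublet of a second $SU(2)$, generated by pair creation.

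By skew Howe duality [16], the Fock space is the sum over $r\ge s\ge0$, $r+s\le n$ of

$$[r,s]\otimes\Big(\text{spin }\tfrac{r-s}2\Big)\otimes\Big(\text{spin }\tfrac{n-r-s}2\Big).$$

Here the $[r,s]$ are inequivalent irreducible representations of $O(n)$, whose Young diagrams have columns of lengths $r$ and $s$.

Put $r=m+i$ and $s=m-i$. Then $V\otimes V$ contains once each representation with integers $0\le i\le m\le p$. Interchanging the two factors is a rotation of the first spin by $\pi$, so it acts as $(-1)^i$. We call the representations with even $i$ the *channels*. An $O(n)$-invariant coupling $U$ has a single eigenvalue $u_R$ on each channel $R$.

There are $\binom nr\binom ns$ states with occupation numbers $(r,s)$. Subtracting those of higher spin gives the dimensions

$$d[r,s]=\frac{(r-s+1)(n-r-s+1)}{(n+1)(n+2)}\binom{n+2}{r+1}\binom{n+2}{s}.\tag{3.1}$$

In particular, the one-column channels have $d[r,0]=\binom nr$.

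Sorting the states by the number $t$ of singly occupied orbitals gives a second formula:

$$d[m+i,m-i]=\sum_{t\ \rm even}\binom nt\,\mu_t(i)\,\mu_{n-t}(n/2-m),$$

where $2i\le t\le2m$ and $\mu_t(j)$ is the multiplicity of spin $j$ in $t$ doublets. For $t\ge5$, every non-maximal spin has $\mu_t\ge t-1$. If $s\ge1$, the two spins in a term cannot both be maximal. Hence

$$d[r,s]\ge F(t):=\big(\min\{t,n-t\}-1\big)\binom nt\qquad(s\ge1)\tag{3.2}$$

for any even $t$ with $2i\le t\le2m$ and $5\le t\le n-5$.

The quadratic Casimir operator on a channel equals $C=2m(n+1-m)-2i(i+1)$. On an invariant four-index tensor, the Casimir operators of the pairs $(12)$, $(13)$ and $(14)$ add up to four times the Casimir value $p(n-p)$ of $V$. Every $O(n)$-invariant coupling therefore satisfies

$$\operatorname{Sym}\big[(C-\bar C)U\big]=0,\qquad \bar C=\tfrac43p(n-p).\tag{3.3}$$

### 3.2. A basis of interactions

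Let $0\le c\le a$ and $2a+c\le p$. Choose disjoint sets of orbitals $A,A',B,B'$ of size $a$, sets $D,D'$ of size $c$, and a set $O$ of size $p-2a-c$. This is possible because $n\ge2p$. Form the wedge products

$$e_1=OABD,\qquad e_2=OAB'D',\qquad e_3=OA'BD',\qquad e_4=OA'B'D.$$

Define $U_{a,c}$ as the $O(n)$ average of $\operatorname{Sym}(e_1\otimes e_2\otimes e_3\otimes e_4)$.

These tensors form a basis of the $O(n)$-invariant couplings. Indeed, by Weyl's theorem [17] the invariants are spanned by the symmetrized complete contractions $T(a',b',c')$. In such a contraction the first field shares $a'$, $b'$ and $c'$ indices with the other three, where $a'\ge b'\ge c'$ and $a'+b'+c'=p$.

An orbital that occurs in exactly two of the $e_k$ must be carried by the contraction between those two. The orbitals of $O$ may be distributed freely. In every non-zero term all four factors are reordered in the same way, so no cancellation occurs. Thus $\langle T(a',b',c'),U_{a,c}\rangle\ne0$ exactly when $b'\ge a$ and $c'\ge c$. The pairing is triangular and non-degenerate, which proves the claim.

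Let $P_R$ be the projector onto the channel $R$. For $U_{a,c}$, the product $d_Ru_R$ is the average over the three pairings of matrix elements such as $\langle e_3\otimes e_4|P_R|e_1\otimes e_2\rangle$. A state with $2\ell$ singly occupied orbitals has components only in channels with $i\le\ell\le m$. Here $\ell$ is $a+c$ or $2a$. Consequently

$$U_{a,c}\ \text{is supported on the channels with}\ m\ge a+c,\quad i\le2a.\tag{3.4}$$

We denote by $Q(m_0,i_0)$ the span of the $U_{a,c}$ with $a+c\ge m_0$ and $2a\le i_0$. Its elements are supported on $m\ge m_0$, $i\le i_0$.

### 3.3. Eigenvalues of the simplest structures

Each of the above matrix elements is a product of elements of two spin projectors. Take $L$ doublets with $k$ of them up, and put $\mu=\binom Lj-\binom L{j-1}$. The projector onto spin $L/2-j$ has diagonal elements $\mu/\binom Lk$. Between configurations that differ by one exchange, its elements are

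$$\frac{\mu}{\binom Lk}\left[1-\frac{j(L+1-j)}{k(L-k)}\right].\tag{3.5}$$

To see this, take its trace with the sum of all exchanges of opposite spins, whose eigenvalue is $k(L-k)-j(L+1-j)$. An exchange of two singly occupied orbitals also carries a fermionic minus sign.

For $U_{1,1}$, there is one exchange with $(L,k)=(4,2)$ and one with $(L,k)=(n-4,p-2)$. We normalize the eigenvalue on $[4,0]$ to unity. For $2\le m\le p$, the result is

$$u_R=\pm q_{m-2}\frac{\binom n4}{d_R},\qquad q_j=\left[\binom{n-4}j-\binom{n-4}{j-1}\right]\left[1-\frac{j(n-3-j)}{(p-2)(n-p-2)}\right].\tag{3.6}$$

The sign is plus for $i=2$ and minus for $i=0$.

For $U_{1,0}$, two pairings have two singly occupied orbitals, which give a factor $1/2$, and one exchange among the remaining orbitals. The third pairing has one exchange among four singly occupied orbitals and none elsewhere. We need two cases:

$$d_Ru_R\propto(6,\ n-8,\ 2-n)\quad\text{on }[1,1],[2,2],[4,0]\qquad(p=2),\tag{3.7}$$

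$$d_Ru_R\propto(2,1,-1,-1,-1)\quad\text{on }[1,1],[2,2],[4,0],[3,3],[5,1]\qquad(n=6,\ p=3).\tag{3.8}$$

## 4. RG equations and RG functions

Write the dimensionless renormalized coupling as $16\pi^2\varepsilon\Lambda$. In units of $\varepsilon$, the one-loop β function [2] and the quadratic form of its stability matrix $\omega$ are

$$\beta=-\Lambda+3\operatorname{Sym}(\Lambda^2),\qquad \langle U,\omega U\rangle=6\operatorname{Tr}(\Lambda U^2)-|U|^2.\tag{4.1}$$

The matrix $\omega$ is symmetric, because $\beta$ is the gradient of $\operatorname{Tr}\Lambda^3-|\Lambda|^2/2$. At a fixed point, $\omega\Lambda=\Lambda$.

We recall the bound of [6]. Put $w=\Lambda_{AABB}$. The double trace of $\beta=0$ gives

$$w=\Lambda_{AACD}\Lambda_{BBCD}+2|\Lambda|^2\ge w^2/N+2|\Lambda|^2.$$

Hence every real fixed point, whatever its symmetry, satisfies

$$|\Lambda|^2\le N/8.\tag{4.2}$$

If the symmetry acts irreducibly, then $\Lambda_{AACD}=\rho_0\delta_{CD}$. In that case the leading-order exponents are given by [2, 11]

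$$\rho_0(1-\rho_0)=\frac{2|\Lambda|^2}N,\qquad \frac1\nu=2-\rho_0\varepsilon,\qquad \eta=\frac{|\Lambda|^2}{6N}\varepsilon^2.\tag{4.3}$$

Suppose now that $\Lambda$ is a fixed point at which $\omega\ge0$ on the $G$-invariant couplings. These include all the $O(n)$-invariant ones. Two necessary conditions follow, and neither requires $\Lambda$ itself to be $O(n)$-invariant.

**Condition A.** *If an $h$-dimensional space of $O(n)$-invariant couplings is supported on a set $\Omega$ of channels, then $\Omega$ contains $h$ distinct channels of total dimension at most $9N/2$.*

Put $\rho_R=\operatorname{Tr}(\Lambda P_R)/d_R$. Then

$$\langle U,\omega U\rangle=\sum_Rd_Ru_R^2(6\rho_R-1),\qquad \sum_Rd_R\rho_R^2\le|\Lambda|^2\le N/8.$$

If fewer than $h$ channels of $\Omega$ had $\rho_R\ge1/6$, some non-zero $U$ in the space would vanish on all of them. It would make the first sum negative. So at least $h$ such channels exist, and the second inequality bounds their total dimension by $36N/8$.

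**Condition B.** *For an $O(n)$-invariant coupling $U$, a real number $\alpha$ and a tensor $Z$ with $\operatorname{Sym}Z=0$,*

$$|U|^2-\tfrac98N\alpha^2\le\sqrt{9N/2}\;\big|U^2-\alpha U+Z\big|.\tag{4.4}$$

To obtain this, evaluate the form $\omega$ on $U-3\alpha\Lambda$ and use $\omega\Lambda=\Lambda$ and $\langle\Lambda,Z\rangle=0$. This gives

$$|U|^2-9\alpha^2|\Lambda|^2\le6\langle\Lambda,U^2-\alpha U+Z\rangle.$$

The Cauchy–Schwarz inequality and (4.2) then give (4.4).

## 5. Fixed points and critical regimes

We prove (I) by showing that one of the two conditions fails for every $p\ge2$, $n\ge2p$, other than $(n,p)=(4,2)$.

### 5.1. The cases $p=2$ and $(n,p)=(6,3)$

Let $I=\delta_{AB}\delta_{CD}+\delta_{AC}\delta_{BD}+\delta_{AD}\delta_{BC}$. It has $|I|^2=3N(N+2)$ and acts as $2$ on every non-singlet channel.

Suppose that $|U|=1$, that $U$ vanishes on the singlet, and that $\operatorname{Sym}(U^2)$ lies in the span of $I$ and $U$. Then $\operatorname{Sym}(U^2)=\gamma U+2I/|I|^2$, where $\gamma=\operatorname{Tr}U^3$. With $\alpha=\gamma$ and $Z=\operatorname{Sym}(U^2)-U^2$, condition B becomes

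$$1\le\tfrac98N\gamma^2+\sqrt{6/(N+2)}.\tag{5.1}$$

For $p=2$ there are only two invariants, so $U\propto U_{1,0}$ qualifies. From (3.1) and (3.7),

$$\tfrac98N\gamma^2=\frac{(8N+1)(N-10)^2}{24(N+2)(N-1)(N-3)}.$$

This vanishes for $n=5$, where the square root in (5.1) is less than $1$. For $n\ge6$ it is less than $1/3$, and the square root is less than $2/3$. Thus (5.1) fails for all $n\ge5$.

For $(n,p)=(6,3)$, the five channels in (3.8) have dimensions $20,84,15,70,20$. On them, $U_{1,1}$ has $d_Ru_R\propto(0,1,-1,-1,1)$. Combining this with (3.8) gives two couplings $U$ and $U'$ with

$$d_Ru_R=(1,2,-2,-2,1),\qquad d_Ru'_R=(1,0,0,0,-1).$$

The tensors $I,U,U'$ form an orthogonal basis of the invariants, and $\operatorname{Tr}(U'U^2)=0$. Hence $U$ qualifies after normalization. Before normalization, $|U|^2=33/70$ and $\operatorname{Tr}U^3=-2739/88200$. The right-hand side of (5.1) is less than $0.21+0.53$, so (5.1) fails again.

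### 5.2. The ranks $p=3,4,5$

Take $U=U_{1,1}$ with the eigenvalues (3.6). By (3.3), we may take $Z=b(C-\bar C)U$ for any real $b$. Define

$$\theta=\frac N{\binom n4},\qquad x_R=\frac{d_Ru_R^2}{\binom n4},\qquad \xi_R=u_R-\alpha+b(C_R-\bar C).$$

With $X=\sum_Rx_R$ and $\Sigma=\sum_Rx_R\xi_R^2$, condition B reads

$$X-\tfrac98\theta\alpha^2\le\sqrt{9\theta\Sigma/2}.\tag{5.2}$$

The ratios $\binom n4/d_R$ for $[2,2]$, $[5,1]$ and $[3,3]$ are

$$y_1=\frac{(n-1)(n-2)}{2(n+1)(n+2)},\qquad y_2=\frac6{(n+2)(n-5)},\qquad y_3=\frac{(n-2)(n-3)}{n(n+1)}\,y_2.$$

**Rank three, $n\ge7$.** Here $\theta=4/(n-3)$ and $X=1+y_1+y_2+y_3$. Choose $\alpha=1/2$ and $b=1/12$. Then

$$\Sigma=\frac1{36}+y_1\Big(y_1-\frac16\Big)^2+y_2\Big(\frac{n-9}6-y_2\Big)^2+y_3\Big(\frac{n-3}6+y_3\Big)^2.$$

The second term is less than $1/18$, since $1/6<y_1<1/2$. The third is less than $1/6$: for $n\ge9$ its bracket has modulus at most $\max\{(n-9)/6,y_2\}$, and $n=7,8$ are checked directly. The fourth is less than $1/6$, since $y_3<1/6$ and $(n-2)^2y_3<6$.

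Thus $\Sigma<5/12$, and (5.2) would imply $X<9\theta/32+\sqrt{15\theta/8}$. But $X$ exceeds $1.66$, $1.51$ and $1.45$ for $n=7,8,9$. For $n\ge10$ we have $X>5/4$ and $\theta\le4/7$. The implied inequality fails in each case.

**Rank four, $n\ge8$.** Here $\theta=1$. Put $L=n-4$, and choose $\alpha=1/4$ and $b=1/(8L)$. The channel data are:

| $R$ | $u_R$ | $\xi_R-u_R$ |
|---|---|---|
| $[4,0]$ | $1$ | $-\frac5{12}$ |
| $[2,2]$ | $-y_1$ | $-\frac5{12}+\frac3{2L}$ |
| $[5,1]$ | $\frac{3(n-8)}{(n+2)(n-6)}$ | $-\frac16$ |
| $[3,3]$ | $-\frac{3(n-8)(n-2)(n-3)}{(n+2)(n-6)n(n+1)}$ | $-\frac16+\frac3{2L}$ |
| $[6,2]$ | $-\frac{42}{(n+1)(n+2)(n-6)}$ | $\frac1{12}-\frac1{2L}$ |
| $[4,4]$ | $\frac{60(n-3)(n-4)}{(n-1)n(n+1)(n+2)(n-6)}$ | $\frac1{12}+\frac1L$ |

The third and fourth eigenvalues have modulus at most $1/7$. The last two decrease in modulus with $n$.

For $n=8,\dots,13$, the sum $X$ exceeds $1.58$, $1.68$, $1.80$, $1.93$, $2.05$ and $2.16$, respectively. The first four weights are

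$$1,\qquad y_1,\qquad x_{[5,1]}=\frac{3(n-5)(n-8)^2}{2(n+2)(n-6)^2},\qquad x_{[5,1]}\,y_3/y_2.$$

They are non-decreasing in $n$, and their sum exceeds $2$ at $n=14$. Hence $X>2$ for all $n\ge12$.

For $n\le11$, all channels except $[4,0]$ have $|\xi_R|<1/2$. So

$$\Sigma\le\tfrac{49}{144}+\tfrac14(X-1),$$

and (5.2) fails for $X\ge1.58$.

For $n\ge12$, the last four channels have $|\xi_R|<1/3$. The channel $[2,2]$ has $|\xi_R|<11/12$ and weight less than $1/2$. So

$$\Sigma\le\tfrac{49}{144}+\tfrac12\big(\tfrac{121}{144}-\tfrac19\big)+\tfrac19(X-1),$$

and (5.2) fails for $X\ge2$.

**Rank five, $10\le n\le15$.** Here $\theta=(n-4)/5$. Keep $\alpha=1/4$ and $b=1/(8(n-4))$. Summing over the eight channels in (3.6) gives, to two decimals:

| $n$ | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|
| $X$ | 2.00 | 2.35 | 2.70 | 3.04 | 3.38 | 3.70 |
| $\Sigma$ | 0.38 | 0.39 | 0.40 | 0.42 | 0.44 | 0.47 |
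| left side of (5.2) | 1.91 | 2.25 | 2.59 | 2.92 | 3.24 | 3.54 |
| right side of (5.2) | 1.44 | 1.57 | 1.70 | 1.85 | 2.00 | 2.15 |

Condition B fails in all six cases.

**Rank five, $n\ge16$.** Apply condition A to $Q(2,4)$, which has dimension three. By (3.2) with $t=6$ or $8$, every channel in its support other than $[4,0]$, $[2,2]$ and $[8,0]$ has dimension at least $5N$.

The three exceptions have total dimension $19994$ for $n=16$ and $33473$ for $n=17$. The corresponding values of $9N/2$ are $19656$ and $27846$. For $n\ge18$, the channel $[8,0]$ alone exceeds $9N/2$. Thus condition A fails.

### 5.3. The ranks $p\ge6$

Only condition A is needed. In the support of $Q(m_0,i_0)$, the one-column channels are $[2\ell,0]$ with even $\ell\in[m_0,i_0]$. For any other channel, (3.2) can be applied with some even $t\in[2m_0,2i_0]$, provided this interval lies in $[5,n-5]$.

Condition A therefore fails if $\dim Q$ exceeds the number of one-column channels and all these $F(t)$ exceed $9N/2$.

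**The main range.** Let $p\ne7$, put $k=\lceil(p+2)/4\rceil$, and suppose that $n\ge p+4k$. This includes all $n\ge2p+5$. Use $Q(\lceil p/2\rceil,2k)$. Every relevant $t$ lies in $[p,n-p]$, so $F(t)\ge5N$.

- If $p\equiv1,2\pmod4$, there is one one-column channel. Since $3k\le p$, the space contains $U_{k,k-1}$ and $U_{k,k}$.
- If $p\equiv0,3\pmod4$, there are two one-column channels. Since $3k-1\le p$, the space contains $U_{k-1,k-1}$, $U_{k,k-2}$ and $U_{k,k-1}$.

Condition A fails in both cases.

**The strip $2p\le n\le2p+4$, with $p\ge9$ and $n\ge20$.** Take $k=3$ for $n\le26$ and $k=\lfloor(n+6)/8\rfloor$ for $n\ge27$. Then $3k\le p$, so $Q(2k-1,2k)$ has dimension two and only one one-column channel. The relevant values of $t$ are $4k-2$ and $4k$.

Put $v=\lfloor n/2\rfloor$, so that $N\le\binom nv$. For $20\le n\le26$, direct evaluation gives $\min\{F(10),F(12)\}>4.59\binom nv$. For $n\ge27$ we have $|t-n/2|\le3$, and hence

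$$\frac{F(t)}{\binom nv}\ge\frac{(v-4)\,v(v-1)(v-2)}{(v+1)(v+2)(v+3)}.$$

The right-hand side increases with $v$ and exceeds $4.59$ at $v=13$. Condition A fails.

**The remaining cases.** These are $p=6$ with $n=12,13$; $p=7$ with any $n\ge14$; $p=8$ with $16\le n\le19$; and $p=9$ with $n=18,19$.

1. *$(n,p)=(12,6)$.* The space $Q(2,4)$ has dimension four. The smallest channels in its support are $[4,0]$, $[8,0]$, $[2,2]$ and $[10,2]$. Their total dimension is $2\cdot495+2\cdot1638=4266$, whereas $9N/2=4158$.

2. *$(n,p)=(13,6)$.* The space $Q(3,4)$ has dimension two. The smallest channels are $[8,0]$ and $[9,1]$. Their total dimension is $1287+7722$, whereas $9N/2=7722$.

3. *$p=7,8$ and $14\le n\le17$.* Use $Q(3,4)$. Each channel other than $[8,0]$ has dimension at least $\min\{d[5,1],d[3,3],F(8)\}$. For the four values of $n$, any two channels therefore have total dimension at least $18018$, $45045$, $72930$ and $114750$. The values of $9N/2$ are at most $15444$, $28958$, $57915$ and $109395$.

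4. *$p=7,8,9$ with $n=18,19$, and $p=7$ with $n=20,21$.* The space $Q(3,6)$ has dimension $p-3$ and two one-column channels. All other channels have dimension at least $F(6)=5\binom n6$. In each of these cases $5(p-5)\binom n6>9N/2$.

5. *$p=7$ and $n\ge22$.* The space $Q(4,6)$ has dimension two. All channels except $[8,0]$ and $[12,0]$ exceed $9N/2$ by (3.2). The ratio $\big[\binom n8+\binom n{12}\big]/N$ increases with $n$ and exceeds $5.6$ at $n=22$.

Condition A fails in each case. This completes the proof of (I).

### 5.4. Higher orders and RG flows

Truncate the β function at any finite loop order. The double trace of its one-loop term is bounded below by a positive multiple of $|\lambda|^2$. Hence all fixed points in a sufficiently small neighbourhood of the origin, independent of $\varepsilon$, have $\lambda=O(\varepsilon)$.

Along any sequence $\varepsilon\to0$, a subsequence of the rescaled fixed points converges to a one-loop fixed point. The rescaled stability matrices converge as well. By (I), for all sufficiently small $\varepsilon$, every such fixed point has an eigenvalue with negative real part.

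Next consider the one-loop flow towards the IR, $d\Lambda/d\sigma=-\beta$. The trace $w=\Lambda_{AABB}$ satisfies

$$dw/d\sigma\le w-2|\Lambda|^2.$$

It is proportional to the average of the quartic potential over the unit sphere. Inside the stability region, $w$ and $|\Lambda|$ are therefore bounded by constant multiples of each other. A trajectory that never leaves the region is thus bounded.

A bounded trajectory of a polynomial gradient flow converges to a fixed point [18]. By (I), that point has a repulsive direction. The initial data converging to such points have Lebesgue measure zero. This follows from the centre-stable manifold theorem [19], applied in finitely many neighbourhoods that cover the compact set of fixed points. Almost every trajectory starting in the stability region therefore leaves it in finite RG time.

## 6. The complex order parameter

Now let $\phi\in W=\wedge^p\mathbb C^n$, with $n\ge2p$ and symmetry $U(n)$. Put $M=\binom np$, so that there are $N=2M$ real fields. The quadratic operators form two blocks: the Hermitian forms on $W$, and the symmetric square of $W$ regarded as a real space.

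The Hermitian block splits into channels $E_0,\dots,E_p$ of dimensions $D_l=\binom nl^2-\binom n{l-1}^2$. It carries $2/3$ of the squared norm of any invariant coupling. This is because four of the six orderings of $\phi\phi\bar\phi\bar\phi$ belong to it.

Let $A_j$ map a Hermitian form to its reduced $j$-particle density matrix, with the trace multiplied by $\binom pj$. Put $K_j=A_j^\dagger A_j$. The map $A_j$ is a divided power of a spin lowering operator, and $E_l$ has spin $n/2-l$. Hence

$$K_j\big|_{E_l}=\binom{p-l}{p-j}\binom{n-j-l}{p-j}\quad(l\le j),\qquad K_j\big|_{E_l}=0\quad(l>j).\tag{6.1}$$

The complete contractions $T_j=3\operatorname{Sym}K_j$, $0\le j\le p/2$, form a basis of the invariant couplings. Interchanging the two fields $\bar\phi$ turns $K_j$ into $K_{p-j}$. So $T_j$ acts on the Hermitian block as $K_j+K_{p-j}$.

### 6.1. Rank three

Write $\Lambda=g_1T_0+g_2T_1$, where $T_0=I/2$. By (6.1), the eigenvalues of $T_1$ on $E_0,\dots,E_3$ are

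$$\tfrac32(n-2)(n+1),\qquad \tfrac12(n-3)(n+2),\qquad n-4,\qquad 0.$$

On the symmetric square, $T_1$ is the operator that exchanges one index between the two fields. It equals $3$ and $-3$ on the two irreducible components, whose complex dimensions are $\binom{n+1}4\binom{n+1}3/(n+1)$ and $5\binom{n+1}6$.

Contracting (4.1) with $T_0$ and $T_1$ and using these spectra, we obtain

$$\begin{aligned}\beta_1&=-g_1+(M+4)g_1^2+3(n-2)(n+1)g_1g_2+9(n+1)g_2^2,\\ \beta_2&=-g_2+6g_1g_2+\tfrac12(n^2+5n-18)g_2^2.\end{aligned}\tag{6.2}$$

The Gaussian and isotropic fixed points are unstable. At any other fixed point, $z=g_1/g_2$ satisfies

$$(M-2)z^2+\tfrac12(n-1)(5n-6)z+9(n+1)=0,$$

and $1/g_2=6z+(n^2+5n-18)/2$. The discriminant $\Delta$ of the quadratic is given by

$$4\Delta=n^4-62n^3+205n^2+108n+324.\tag{6.3}$$

It is negative at $n=6$. It is also negative for $7\le n\le58$, where $n^2-62n+205\le-27$. For $n\ge59$ it is positive.

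In the latter case both roots lie in $(-1,0)$, so $g_2>0$. In the variables $(z,g_2)$ the stability matrix is triangular, with eigenvalues $1$ and $\pm g_2\sqrt\Delta$. The larger root is therefore IR attractive. This proves the first part of (II).

### 6.2. Odd rank and large $n$

Let $p=2\kappa+1$ be fixed, and put $t_j=n^{j-p}T_j$ for $0\le j\le\kappa$. By (6.1), the matrix of eigenvalues of the $t_j$ on $E_0,\dots,E_\kappa$ is a fixed invertible triangular matrix plus $O(1/n)$. The eigenvalues $\rho_0,\dots,\rho_\kappa$ of $\Lambda$ on these channels can thus serve as coordinates.

Equation (6.1) also gives $|t_j|=O(n^j)$. Hence

$$|\Lambda|^2/N=O(1/n)\sum_l\rho_l^2.\tag{6.4}$$

Let $H$ be a symmetric $N\times N$ matrix of unit norm in $E_l$, and write $(\Lambda^{CD})_{AB}=\Lambda_{ABCD}$. Contracting (4.1) twice with $H$ gives

$$\beta_l=-\rho_l+\rho_l^2+2\sum_{C,D}\operatorname{tr}\big(\Lambda^{CD}H\Lambda^{CD}H\big).$$

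Each trace is bounded in modulus by $\operatorname{tr}[(\Lambda^{CD})^2H^2]$. By irreducibility, $\sum_{C,D}(\Lambda^{CD})^2$ is $|\Lambda|^2/N$ times the identity. So, by (6.4), the last term in $\beta_l$ is a quadratic form in the $\rho$'s with coefficients $O(1/n)$.

The implicit function theorem now gives, for all large $n$, a fixed point with $\rho_l=1+O(1/n)$ for every $l\le\kappa$. All eigenvalues of $\omega$ there are $1+O(1/n)$, so it is IR attractive.

The norm of this point is dominated by its component along $t_\kappa$. Using $|T_\kappa|^2=3\langle K_\kappa,T_\kappa\rangle$, we find $|\Lambda|^2=3D_\kappa[1+O(1/n)]$. Then (4.3) gives, to leading order in $\varepsilon$,

$$\eta=\left[\frac{p!}{4(\kappa!)^2n}+O(n^{-2})\right]\varepsilon^2,\qquad \frac1\nu=2-\left[1-\frac{3\,p!}{(\kappa!)^2n}+O(n^{-2})\right]\varepsilon.\tag{6.5}$$

The attractive points found here and in section 6.1 lie strictly inside the stability region. Indeed, the fixed point equation writes the potential as a sum of squares of its second derivatives. At a zero of the potential, all of these would vanish, and so would their trace, which is proportional to $\rho_0\phi^2$. By (4.3), $\rho_0\ne0$. Since $\omega$ is non-degenerate, these points also persist at higher loop orders for small $\varepsilon$.

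### 6.3. Even rank and large $n$

For even $p\ge4$ there are $p/2+1$ couplings. We can therefore choose $U\ne0$ vanishing on $E_0,\dots,E_{p/2-1}$.

Apart from $E_{p/2}$, every remaining channel in either block has dimension at least of order $n^{p+2}$. By (4.2), the eigenvalues of any fixed point on those channels tend to zero uniformly as $n\to\infty$. On $E_{p/2}$ we have

$$\rho_{p/2}^2\le\frac{N}{12D_{p/2}}\longrightarrow\frac1{6\binom p{p/2}}\le\frac1{36}.$$

This channel carries at most $2/3$ of $|U|^2$. Thus $6\operatorname{Tr}(\Lambda U^2)\le[2/3+o(1)]\,|U|^2$, and $\omega$ has a negative eigenvalue for large $n$. This completes the proof of (II).

## 7. Discussion and conclusion

For real antisymmetric tensors with $O(n)$ symmetry, the classification near four dimensions is complete. An IR attractive point exists only for scalars, vectors, their Hodge duals, and the case $n=4$, $p=2$ found in [1]. In every other case, lowering the symmetry to a subgroup, such as $SO(n)$ or a crystallographic group, does not produce one. Generic flows leave the stability region, which is the usual RG indication of a fluctuation-induced first-order transition.

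Complex tensors of odd rank behave differently. In each of their interactions, some pair of fields shares more than half of its indices. At large $n$, all couplings are then controlled by channels much smaller than $N$, and no conflict with (4.2) arises. This resembles the mechanism behind the chiral fixed point of the $O(m)\times O(n)$ model [20]. The resulting critical regime differs from the isotropic one: by (6.5), $\eta$ is of order $1/n$ rather than $1/n^p$.

These results concern perturbative fixed points at small $\varepsilon$. They do not exclude non-perturbative ones in $d=3$, and resummation already changes which point is attractive for $n=4$, $p=2$ [8, 10]. For the complex model, the exact range of $n$ has been determined here only for $p=3$. That range for higher ranks, and the dependence of the threshold on $\varepsilon$, remain open.
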